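\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{kor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[tm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hel}{\mathsf h}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}\ }

\title{An efficient M-estimator for tail dependence\\ in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the stable tail dependence function of a random vector lies in a parametric family and that the margins are unknown. We determine the smallest asymptotic covariance matrix with which the parameter can be estimated at a given threshold, and we construct a rank-based M-estimator that attains it. The dimension is arbitrary, and the tail dependence function need not be differentiable in its argument. In every direction in which the bound is positive, it is strictly below the variance of the M-estimator of Einmahl, Krajina and Segers, whatever weights are used there. For a generic model with $r$ factors the bound has rank $r$, and the remaining parameters are estimated faster than at the usual rate.
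\end{abstract}

\section{Introduction}

The probability that several risks are extreme at the same time is governed by the stable tail dependence function $l$. Only a small number $k$ of the $n$ observations carry information about $l$. One therefore usually fits a parametric family $\{l_\theta\}$, and it matters that these few observations are used well. Einmahl, Krajina and Segers (2012), henceforth EKS, estimate $\theta$ by matching finitely many integrals $\int g\,l_\theta$ with their rank-based counterparts. Their main result, Theorem 4.2, gives asymptotic normality at rate $\sqrt k$ in any dimension, with a covariance matrix $M$ that depends on $g$. Einmahl, Kiriliouk, Krajina and Segers (2016) and Einmahl, Kiriliouk and Segers (2018) find the best weight matrix for a fixed finite collection of integrals or of values of $l$. B\"ucher, Choi, Effertz and Volgushev (2026) obtain finite-sample expansions and high-dimensional normal approximations for the M-estimator. None of these results says how small the covariance matrix can be made.

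The purpose of this paper is to answer that question. We construct a rank-based estimator $\hat\theta_n$ with
\[
\sqrt k(\hat\theta_n-\theta_0)\dto N(0,V)
\]
and prove two facts about $V$. First, $V\le M$, and $v^TVv<v^TMv$ whenever $Vv\ne0$, for all weight functions and weight matrices. Second, $V$ is the semiparametric efficiency bound: no estimator, rank-based or not, does better in the sense of the convolution and local asymptotic minimax theorems. If a slowly vanishing bias is admitted at the threshold, this requires only identifiability and one derivative of $\theta\mapsto l_\theta$ at $\theta_0$. Under a Hellinger differentiability condition, which we verify for logistic and generic factor models, the bound is the same even when the tail model is known to hold exactly. An example shows that this last condition cannot be dropped.

The form of the estimator comes from the generalized method of moments with a continuum of moment conditions [Carrasco and Florens (2000, 2014)]. The idea that optimally weighted moments give an information bound goes back to Chamberlain (1987). For exceedances, local asymptotic normality is known in fully parametric settings [Falk (1998)], and optimal nonparametric rates for $l$ are due to Drees and Huang (1998). Efficiency with unknown margins has been established for Gaussian copulas and for copulas with smooth densities [Klaassen and Wellner (1997), Chen, Fan and Tsyrennikov (2006), Segers, van den Akker and Werker (2014)]. Here there may be no density at all. The main new step is to show that every score which the empirical tail dependence function fails to detect arises from a transformation of the margins. In that step the homogeneity of $l$ takes the place of smoothness.

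For factor models the gain concerns the rate as well. A model with $r$ factors in dimension $d$ has $(r-1)d$ parameters. For generic loadings, $\sqrt k$ is the best possible rate in only $r$ directions.

Section 2 introduces the statistical model and Section 3 the estimator. The main theorems are in Section 4. Sections 5 and 6 treat the logistic model and the factor model. All proofs are collected in Section 7.

\section{Tail dependence}

Let $X_1,\ldots,X_n$ be a random sample from a distribution function $F$ on $\R^d$ with continuous margins $F_j$, and put $U_i=(1-F_j(X_{ij}))_{j=1}^d$. Let $E=[0,\infty]^d\setminus\{(\infty,\ldots,\infty)\}$. For $x\in[0,\infty)^d$ and $t>0$, define
\[
A_x=\{u\in E: u_j\le x_j\text{ for some }j\},\qquad l^F_t(x)=t^{-1}\P(U_1\in A_{tx}).
\]
The stable tail dependence function of $F$ is $l=\lim_{t\downarrow0}l_t^F$, if the limit exists. We use the following standard facts; see EKS, Section 2.
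\begin{itemize}
\item Both $l_t^F$ and $l$ are nondecreasing and $1$-Lipschitz in each coordinate.
\item The function $l$ is convex and homogeneous of order one. Its right-hand partial derivatives satisfy $0\le\partial_jl\le1$, and $\sum_jx_j\partial_jl(x)=l(x)$ almost everywhere.
\item There is a measure $\Lambda$ on $E$ with $\Lambda(A_x)=l(x)$. It satisfies $\Lambda(tA)=t\Lambda(A)$ and $\Lambda(u_j\le y)=y$.
\end{itemize}

Write $I=[0,1]^d$, $\one=(1,\ldots,1)$ and $\HH=L^2(I)$. Norms in $L^2$ spaces and operator norms are denoted by $\|\cdot\|$, and $\|\cdot\|_\infty$ is the supremum norm on $I$. Throughout, $k=k_n\to\infty$ and $k/n\to0$.

Let $\{l_\theta:\theta\in\Theta\}$, with $\Theta\subset\R^p$, be a family of stable tail dependence functions. For $\eps\ge0$, let $\F_n(\theta,\eps)$ consist of all $F$ with continuous margins and stable tail dependence function $l_\theta$ such that
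\begin{equation}\label{bias}
\sqrt k\,\|l^F_{k/n}-l_\theta\|\le\eps .
\end{equation}
Thus $\F_n(\theta,0)$ is the exact threshold model, in which $l_t^F=l_\theta$ on $I$ for all $t\le k/n$. The threshold must be part of any statement about efficiency: if the model were known to be accurate further into the sample, one would increase $k$.

The conditions (C1) and (C2) of EKS are that $l_t^F-l=O(t^\alpha)$ uniformly on the unit simplex and that $k=o(n^{2\alpha/(1+2\alpha)})$. By rescaling, they imply \eqref{bias} with $\eps=\eps_n=O(\sqrt k(k/n)^\alpha)\to0$.

\section{Estimation}

With $R_i^j$ the rank of $X_{ij}$ within the $j$th coordinate, the empirical tail dependence function is
\[
\hat l_n(x)=\frac1k\sum_{i=1}^n1\{R_i^j>n+\tfrac12-kx_j\text{ for some }j\}.
\]
Its asymptotic covariance is described by
\begin{equation}\label{kernel}
f_x(u)=1_{A_x}(u)-\sum_{j=1}^d\partial_jl(x)1\{u_j\le x_j\},\qquad K(x,y)=\int f_xf_y\dif\Lambda .
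\end{equation}
Since $\Lambda(A_x\cap A_y)=l(x)+l(y)-l(x\vee y)$, the kernel $K$ is an explicit polynomial in values of $l$ and in the derivatives $\partial_il(x)$ and $\partial_jl(y)$. We also write $K$ for the corresponding integral operator on $\HH$, and $K_\theta$ when $l=l_\theta$.

For integrable $g:I\to\R^q$, put $\varphi(\theta)=\int g\,l_\theta$. The estimator of EKS minimizes the length of $\int g\,\hat l_n-\varphi(\theta)$. If length is measured with a positive definite weight matrix $\Omega$, its asymptotic covariance matrix is
\begin{equation}\label{M}
M=(\dot\varphi^T\Omega\dot\varphi)^{-1}\dot\varphi^T\Omega\Sigma\Omega\dot\varphi(\dot\varphi^T\Omega\dot\varphi)^{-1},
\qquad\Sigma=\iint K(x,y)g(x)g(y)^T\dif x\dif y .
\end{equation}

Our estimator has two stages. First, let $\tilde\theta_n$ minimize $\|\hat l_n-l_\theta\|^2$ over $\Theta$, and put $\hat K=K_{\tilde\theta_n}$. Then, for a number $\lambda_n>0$, let $\hat\theta_n$ minimize
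\begin{equation}\label{Q}
Q_n(\theta)=\bigl\langle\hat l_n-l_\theta,\,(\hat K+\lambda_n)^{-1}(\hat l_n-l_\theta)\bigr\rangle .
\end{equation}
In both stages we accept any measurable choice that comes within $k^{-2}$ of the infimum. Such choices exist because $\HH$ is separable. The regularization in \eqref{Q} follows the approach of Carrasco and Florens (2000). A matrix version is used for numerical purposes in Einmahl, Kiriliouk and Segers (2018).

\section{Asymptotic results}

\subsection{Notation}

Fix an interior point $\theta_0$ of $\Theta$. From now on $l$, $\Lambda$, $f_x$ and $K$ refer to $\theta_0$. We assume the following.
\begin{itemize}
\item[(A1)] For every $\delta>0$, $\inf\{\|l_\theta-l\|:\theta\in\Theta,\ |\theta-\theta_0|>\delta\}>0$.
\item[(A2)] The map $\theta\mapsto l_\theta\in\HH$ is differentiable at $\theta_0$, and its derivative $D:h\mapsto h^T\dot l$ is injective.
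\end{itemize}
Condition (A1) follows from the assumption of EKS that $\varphi$ is a homeomorphism; see Lemma \ref{Lconvex}(iii). Condition (A2) replaces their two continuous derivatives of $\varphi$ by one derivative, at one point, of the whole function. It gives
\begin{equation}\label{phidot}
\dot\varphi(\theta_0)=\int g\,\dot l^T
\end{equation}
for square integrable $g$. The same holds for all integrable $g$ if $\|l_\theta-l\|_\infty=O(|\theta-\theta_0|)$, as is the case in Sections 5 and 6. Put
\[
\rho(\delta)=\sup_{0<|h|\le\delta}\frac{\|l_{\theta_0+h}-l-Dh\|}{|h|},\qquad\rho_n=\rho(k^{-1/3})\to0 .
\]
The matrices $V_\lambda=\{D^*(K+\lambda)^{-1}D\}^{-1}$ are positive definite and decrease as $\lambda\downarrow0$. Hence the limit
\begin{equation}\label{V}
V=\lim_{\lambda\downarrow0}\{D^*(K+\lambda)^{-1}D\}^{-1}
\end{equation}
exists. It may be singular.

Let $\nu_0$ be the image of the restriction of $\Lambda$ to $A_\one$ under the censoring map $u\mapsto u\wedge\one$. It is a measure on $I$ of mass at most $d$. Define $J:L^2(\nu_0)\to\HH$ by $Js(x)=\int f_xs\dif\nu_0$. Then $K=JJ^*$ and $J1=0$, and
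\begin{equation}\label{J}
Js(x)=\int_{A_x}s\dif\nu_0-\sum_j\partial_jl(x)a_j(x_j),\qquad a_j(y)=\int_{\{u_j\le y\}}s\dif\nu_0 .
\end{equation}

For the exact model we need one more condition. Call a finite measure $\nu$ on $I$ \emph{admissible} if its margins have no atoms in $[0,1)$, and put $N(x)=(\nu(u_j\le x_j))_{j=1}^d$. Say that $\nu$ \emph{represents $l_\theta$ up to level} $c\le1$ if it is admissible and
\[
\nu(A_x)=l_\theta(N(x)),\qquad x\in[0,c)^d .
\]
In words, below level $c$ it is the exponent measure of $l_\theta$ with transformed margins. Let $\hel(\mu,\nu)^2=\int(\sqrt{\mathrm d\mu}-\sqrt{\mathrm d\nu})^2$, and for $s\in L^2(\nu_0)$ let $\mu_\tau^s=(1+\tau s/2)^2\nu_0$.
\begin{itemize}
\item[(H)] For each $h$ in the range of $V$ there are $s\in L^2(\nu_0)$, parameters $\theta_\tau=\theta_0+\tau h+o(\tau)$ and measures $\nu_\tau$ representing $l_{\theta_\tau}$ up to level $1$, such that $\hel(\nu_\tau,\mu_\tau^s)=o(\tau)$ as $\tau\downarrow0$.
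\end{itemize}
The last relation is differentiability in quadratic mean, a property that passes to image measures [Le Cam and Yang (1988)]. So (H) holds, even for all $h\in\R^p$, if the exponent measure on $A_\one$ is differentiable in quadratic mean in $\theta$. The freedom to transform the margins is needed for factor models.

\subsection{Results}

We first compare $V$ with \eqref{M}. For integrable $g:I\to\R$, write $\sigma^2(g)=\iint K(x,y)g(x)g(y)\dif x\dif y$.

\begin{tm}[The variance bound]\label{Tbound}
Assume \textup{(A2)}.
\begin{itemize}
\item[(i)] The range of $V$ is $\{h\in\R^p:Dh\in\ran J\}$.
\item[(ii)] For every $v\in\R^p$,
\[
v^TVv=\inf\Bigl\{\sigma^2(g): g\text{ and }g\dot l\text{ are integrable},\ \int g\dot l=v\Bigr\}.
\]
If $Vv\neq0$, the infimum is not attained.
\item[(iii)] Every matrix $M$ of the form \eqref{M}, with $\dot\varphi$ as in \eqref{phidot}, satisfies $M\ge V$. Moreover, $v^TMv>v^TVv$ whenever $Vv\neq0$.
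\end{itemize}
\end{tm}

Fix a sequence $0\le\eps_n\to0$. A \emph{local sequence} is a sequence $F_n\in\F_n(\theta_n,\eps_n)$ with $\sqrt k(\theta_n-\theta_0)$ bounded; the $n$th sample is then drawn from $F_n$. A fixed $F$ that satisfies (C1) and (C2) of EKS is a special case.

\begin{tm}[Asymptotic normality of $\hat\theta_n$]\label{Tnormal}
Assume \textup{(A1)} and \textup{(A2)}, and let $\lambda_n\to0$ so slowly that
\begin{equation}\label{tuning}
\log(1/\lambda_n)=o(\log k),\qquad\rho_n=o(\lambda_n^2),\qquad\eps_n^2=O(\lambda_n).
\end{equation}
Then $\sqrt k(\hat\theta_n-\theta_n)\dto N(0,V)$ along every local sequence.
\end{tm}

Condition \eqref{tuning} can always be met. Suppose, for instance, that (C1) and (C2) hold with $k$ a power of $n$, and that $\rho(\delta)$ is bounded by a multiple of a positive power of $\delta$. Then $\lambda_n=1/\log k$ will do.

To estimate $V$, let $e_m$ be the $m$th unit vector and put $\hat De_m=\sqrt k(l_{\tilde\theta_n+e_m/\sqrt k}-l_{\tilde\theta_n})$.

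\begin{kor}[Confidence regions]\label{Cconf}
Under the conditions of Theorem \ref{Tnormal}, the matrix $\hat V=\{\hat D^*(\hat K+\lambda_n)^{-1}\hat D\}^{-1}$ converges to $V$ in probability. If $V$ is nonsingular, then $k(\hat\theta_n-\theta_n)^T\hat V^{-1}(\hat\theta_n-\theta_n)\dto\chi^2_p$.
\end{kor}

In the next theorem $T_n$ is an arbitrary estimator based on the full sample. It is called \emph{regular} if $\sqrt k(T_n-\theta_n)$ has one and the same limit law along all local sequences. A \emph{loss function} is a bounded continuous $L:\R^p\to[0,\infty)$ whose sublevel sets are convex and symmetric about the origin.

\begin{tm}[Efficiency]\label{Teff}
Assume \textup{(A1)}, \textup{(A2)} and one of the following:
\begin{itemize}
\item[(a)] $k^{-1/4}+\rho_n=o(\eps_n)$;
\item[(b)] condition \textup{(H)} holds; here $\eps_n=0$ is allowed.
\end{itemize}
Let $Z\sim N(0,V)$. For every estimator sequence $T_n$ and every loss function $L$,
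\begin{equation}\label{minimax}
\lim_{m\to\infty}\liminf_{n\to\infty}\ \sup_{|\theta-\theta_0|\le m/\sqrt k}\ \sup_{F\in\F_n(\theta,\eps_n)}\E_FL\bigl(\sqrt k(T_n-\theta)\bigr)\ge\E L(Z).
\end{equation}
The limit law of every regular estimator is the convolution of $N(0,V)$ with a probability measure. Under \eqref{tuning}, the estimator $\hat\theta_n$ is regular and gives equality in \eqref{minimax}.
\end{tm}

Case (a) places no further restriction on the parametric family, but it uses the fact that \eqref{bias} controls the bias at the single level $k/n$. In case (b) the least favorable distributions have no bias at any level $t\le k/n$. Remark \ref{Rcounter} shows that \eqref{minimax} can fail if neither (a) nor (b) holds.

\section{Example 1: Logistic model}

Let $d\ge2$ and $l_\theta(x)=(x_1^{1/\theta}+\cdots+x_d^{1/\theta})^\theta$, with $\Theta=(0,1]$.

\begin{lm}\label{Llog}
For $0<\theta_0<1$, conditions \textup{(A1)}, \textup{(A2)} and \textup{(H)} hold, $\rho(\delta)=O(\delta)$ and $V>0$.
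\end{lm}

Hence $\hat\theta_n$ is efficient in the exact logistic threshold model, and its asymptotic variance is strictly smaller than that of every estimator of EKS.

Remark 3.1 of EKS states that for $p=q=1$ the choice $g=\dot l$ minimizes the asymptotic variance. By Theorem \ref{Tbound}, this is incorrect whenever $V>0$, since no minimizer exists. The loss can be computed in a limiting case of the bivariate symmetric logistic model,
\begin{equation}\label{MO}
l_\theta(x)=x_1+x_2-\theta(x_1\wedge x_2),\qquad0<\theta<1 .
\end{equation}

\begin{lm}\label{LMO}
In the model \eqref{MO}, $V=\theta_0(1-\theta_0)(1-\theta_0/2)$. The choice $g=1$ gives $M=\frac95V$, and the choice $g=\dot l$ gives $M=\frac{52}{35}V$.
\end{lm}

\begin{rem}\label{Rcounter}
For $\theta$ in a small neighborhood of $\theta_0$, mix \eqref{MO} with a second function, which receives weight $|\theta-\theta_0|^{3/2}$. Take this function to be $x_1+x_2-x_1\wedge(x_2/2)$ if $\theta>\theta_0$, and its mirror image if $\theta<\theta_0$. The new family satisfies (A1) and (A2), with the same $V>0$.

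Let $F\in\F_n(\theta_0+h/\sqrt k,0)$. In the box $[\frac15,\frac25]\times[\frac12,\frac34]$, the exponent measure charges only the ray $u_2=2u_1$, and only if $h>0$. By Chebyshev's inequality, the number of points $nU_i/k$ in the box is $k^{1/4}\{(h\vee0)^{3/2}/8+o_P(1)\}$, uniformly for bounded $h$. The same holds for the points $((n+1-R_i^j)/k)_j$: on bounded sets they are uniformly within $o_P(1)$ of the former, so we can compare with slightly larger and smaller boxes. Together with the count in the mirrored box, this gives a uniformly consistent estimator of $h$. So \eqref{minimax} is false for this family when $\eps_n=0$.
\end{rem}

\section{Example 2: Factor model}

Let $r,d\ge2$. By Lemma 6.1 of EKS, the model with $r$ independent heavy-tailed factors has
\[
l_b(x)=\sum_{i=1}^r\max_{1\le j\le d}b_{ij}x_j,\qquad b_{ij}\ge0,\quad\sum_ib_{ij}=1 .
\]
The parameter $b$ ranges over an affine space of dimension $p=(r-1)d$. We identify $\R^p$ with the matrices $h$ that satisfy $\sum_ih_{ij}=0$ for all $j$. Call the true matrix $b$ \emph{generic} if its entries are positive and none of its $2\times2$ minors vanishes. Let $\Theta$ be compact, with $b$ in its interior, and containing no other row permutation of $b$.

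\begin{pr}\label{Pfactor}
If $b$ is generic, then \textup{(A1)}, \textup{(A2)} and \textup{(H)} hold, and $\rho(\delta)=O(\delta^{1/2})$. The range of $V$ consists of those $h\in\R^p$ that can be written as
\begin{equation}\label{range}
h_{ij}=b_{ij}(\alpha_i+\beta_j+\gamma\log b_{ij})
\end{equation}
with real $\alpha_i$, $\beta_j$ and $\gamma$. In particular, $V$ has rank $r$.
\end{pr}

Thus $(r-1)(d-1)-1$ independent functions of the loadings are estimated with error $o_P(k^{-1/2})$. By the delta method, one can take these to be the ratios of the numbers
\[
\bar c_{ij}=\log\frac{b_{ij}b_{11}}{b_{i1}b_{1j}},\qquad i,j\ge2 .
\]
For the four-parameter model simulated in Section 6 of EKS, the rank of $V$ is two. We do not determine the optimal rate in the degenerate directions.

\section{Proofs}

The letter $C$ denotes a finite constant, and $\kappa$ a positive constant that depends only on $d$. Both may change from line to line. The first lemma extracts from convexity all the smoothness that we need. At points where $l$ is differentiable, put
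\[
\omega_\delta(x)=\sup\{|l(y)-l(x)-\nabla l(x)^T(y-x)|:y\ge0,\ \textstyle\max_j|y_j-x_j|\le\delta\}.
\]

\begin{lm}\label{Lconvex}
With $C$ depending only on $d$, the following hold.
\begin{itemize}
\item[(i)] $\|\omega_\delta\|\le C\delta^{3/2}$.
\item[(ii)] $\sum_j\|\partial_jl_\theta-\partial_jl\|+\|K_\theta-K\|\le C\|l_\theta-l\|_\infty^{1/3}$.
\item[(iii)] If $f(0)=0$ and $f$ is $1$-Lipschitz in each coordinate, then $\|f\|_\infty\le C\|f\|^{2/(d+2)}$.
\end{itemize}
Part \textup{(i)} holds for every stable tail dependence function.
\end{lm}

\begin{proof}
(i) Extend $l$ to a convex function on $\R^d$ by $l(x)=l(x\vee0)$, and put $z=d\delta$. The remainder in the definition of $\omega_\delta$ is nonnegative and convex in $y$. The cube $[-\delta,\delta]^d$ lies in the convex hull of the points $\pm ze_j$. Therefore
\[
\omega_\delta(x)\le\sum_j\{l(x+ze_j)-2l(x)+l(x-ze_j)\}.
\]
The $j$th term equals $\Delta(x_j+z)-\Delta(x_j)$, where $\Delta(x_j)=l(x)-l(x-ze_j)\in[0,z]$. It lies in $[0,z]$, and its integral over $x_j\in[0,1]$ is $\int_1^{1+z}\Delta-\int_0^z\Delta\le z^2$. Its norm is thus at most $z^{3/2}$.

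(ii) By (i), a partial derivative is within $C\delta^{1/2}$, in $\HH$, of the difference quotient with step $\delta\le1$. Using homogeneity, we get $\|\partial_jl_\theta-\partial_jl\|\le C(\delta^{1/2}+\|l_\theta-l\|_\infty/\delta)$. Take $\delta=(\|l_\theta-l\|_\infty/d)^{2/3}$. The polynomial form of the kernel then gives the same bound for the Hilbert--Schmidt norm of $K_\theta-K$.

(iii) We have $|f|\ge\|f\|_\infty/2$ on a subcube of $I$ with side $\|f\|_\infty/(2d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbound}]
Put $G_\lambda=(K+\lambda)^{-1}DV_\lambda$, so that $D^*G_\lambda=I_p$. If $G:\R^p\to\HH$ is linear and $D^*G=I_p$, then
\[
G^*(K+\lambda)G=V_\lambda+(G-G_\lambda)^*(K+\lambda)(G-G_\lambda)\ge V_\lambda .
\]
Letting $\lambda\downarrow0$ gives $G^*KG\ge V$. We apply this to $G_\lambda$, which satisfies $G_\lambda^*KG_\lambda+\lambda G_\lambda^*G_\lambda=V_\lambda$, and find
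\begin{equation}\label{G}
G_\lambda^*KG_\lambda\to V,\qquad\|G_\lambda\|=o(\lambda^{-1/2}).
\end{equation}
Hence the maps $J^*G_\lambda$ are bounded. Let $\Psi:\R^p\to L^2(\nu_0)$ be a weak limit along a sequence $\lambda\downarrow0$. From $KG_\lambda=DV_\lambda-\lambda G_\lambda$ and $G_\lambda^*D=I_p$ we obtain the first two of the relations
\begin{equation}\label{Psi}
J\Psi=DV,\qquad Js=Dh\ \Longrightarrow\ \Psi^*s=h,\qquad\Psi^*\Psi=V ,
\end{equation}
and the third follows from them. Since $\ran\Psi^*=\ran\Psi^*\Psi$, this proves (i).

For integrable $g$, put $\psi_g=\int g(x)f_x\dif x$, so that $\|\psi_g\|^2=\sigma^2(g)$ in $L^2(\nu_0)$. If $\int g\dot l=v$, then $\langle\psi_g,\Psi v\rangle=\int g\,DVv=v^TVv$. Therefore
\begin{equation}\label{pyth}
\sigma^2(g)=v^TVv+\|\psi_g-\Psi v\|^2 .
\end{equation}
Together with \eqref{G}, applied to $g=G_\lambda v$, this gives the formula in (ii).

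Suppose that $g$ attains the infimum, so that $\psi_g=\Psi v$. For $1/2<z<1$, let $g_z(x)=z^{-d-1}g(x/z)$ on $[0,z]^d$, and $g_z=0$ elsewhere. Homogeneity gives $\dot l(zx)=z\dot l(x)$ almost everywhere and $K(zx,zy)=zK(x,y)$. Thus $\int g_z\dot l=v$ and $\sigma^2(g_z)=\sigma^2(g)/z$. By \eqref{pyth},
\begin{equation}\label{rough}
\|\psi_{g_z}-\psi_g\|^2=(z^{-1}-1)\,v^TVv .
\end{equation}
On the other hand, $f_{zx}(u)=f_x(u)$ unless $zx_j<u_j\le x_j$ for some $j$. So $\|z^{-1}f_{zx}-f_x\|\le C(1-z)^{1/2}$, and the linear maps
\[
g\mapsto\frac{\psi_{g_z}-\psi_g}{(1-z)^{1/2}}=\int g(x)\frac{z^{-1}f_{zx}-f_x}{(1-z)^{1/2}}\dif x
\]
from $L^1(I)$ to $L^2(\nu_0)$ are uniformly bounded. If $g$ is smooth with compact support in $(0,1)^d$, then $\int|g_z-g|=O(1-z)$, and the image of $g$ tends to zero as $z\uparrow1$. By density the same is true for every integrable $g$. Now \eqref{rough} forces $v^TVv=0$, which completes (ii).

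For (iii), apply (ii) to the scalar function $v^T(\dot\varphi^T\Omega\dot\varphi)^{-1}\dot\varphi^T\Omega g$.
\end{proof}

The operator in \eqref{Q} magnifies errors, so we need a linearization of $\hat l_n$ with a rate. Weak convergence without smoothness assumptions is in B\"ucher, Segers and Volgushev (2014), and uniform rates under smoothness assumptions are in B\"ucher et al.\ (2026). We start from the decomposition used by EKS. Put
\[
B_n(x)=k^{-1/2}\sum_{i=1}^n\{f_x(nU_i/k)-\E f_x(nU_i/k)\},
\]
and let $K^{(n)}$ be the covariance operator of $B_n$.

\begin{pr}\label{Plin}
Assume \textup{(A2)}. Along every local sequence, $\|B_n\|=O_P(1)$ and
\[
\|\sqrt k(\hat l_n-l_{\theta_n})-B_n\|=O_P(\eps_n+k^{-\kappa}),\qquad\|K^{(n)}-K\|=O(k^{-\kappa}).
\]
\end{pr}

\begin{proof}
Write $L_n=l^{F_n}_{k/n}$ and $E_n(x)=k^{-1}\sum_i1\{nU_i/k\in A_x\}$. Put $v_n=\sqrt k(E_n-L_n)$, $v_{nj}(y)=v_n(ye_j)$ and $b_n=\sqrt k(L_n-l_{\theta_n})$. Then $B_n(x)=v_n(x)-\sum_j\partial_jl(x)v_{nj}(x_j)$, and $\E\|B_n\|^2\le C$.

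The increment $v_n(x)-v_n(y)$ is a sum of independent centered terms bounded by $2k^{-1/2}$. Its variance is at most $\sum_j|x_j-y_j|$. Apply Bernstein's inequality to all pairs of points in the grid of mesh $1/k$ in $[0,2]^d$. Between grid points, use that $E_n$ is monotone and $L_n$ is Lipschitz. It follows that, with probability tending to one,
\begin{equation}\label{osc}
|v_n(x)-v_n(y)|\le C(|x-y|^{1/2}+k^{-1/2})\log k,\qquad x,y\in[0,2]^d .
\end{equation}
We work on this event. Since $v_n(0)=0$, we also have $|v_n|\le C\log k$ there.

For $y\in[0,1]$, let $S_{nj}(y)$ be $n/k$ times the $\lceil ky-\frac12\rceil$th smallest of $U_{1j},\ldots,U_{nj}$, the zeroth being $0$. With $S_n(x)=(S_{nj}(x_j))_j$, we have $\hat l_n=E_n\circ S_n$ and $E_n(S_{nj}(y)e_j)=y+O(1/k)$ almost surely. For large $n$, $E_n(2e_j)>1$ and hence $S_{nj}\le2$. Consequently $\sqrt k(S_{nj}(y)-y)=-v_{nj}(S_{nj}(y))+O(k^{-1/2})$. By \eqref{osc}, uniformly in $y$,
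\begin{equation}\label{S}
|S_{nj}(y)-y|\le\delta_n:=Ck^{-1/2}\log k,\qquad\sqrt k(S_{nj}(y)-y)=-v_{nj}(y)+O(k^{-1/4}\log^2k).
\end{equation}
Now
\[
\sqrt k(\hat l_n-l_{\theta_n})=v_n\circ S_n+\sqrt k(l_{\theta_n}\circ S_n-l_{\theta_n})+b_n\circ S_n .
\]
The first term is $v_n+O(k^{-\kappa})$ by \eqref{osc}. By \eqref{S} and Lemma \ref{Lconvex}(i), the second is $-\sum_j\partial_jl_{\theta_n}v_{nj}+O(k^{-\kappa})$ in $\HH$. As $\|l_{\theta_n}-l\|=O(k^{-1/2})$, parts (ii) and (iii) of that lemma allow us to replace $\partial_jl_{\theta_n}$ by $\partial_jl$.

For the third term, let $\bar S_{nj}$ interpolate $S_{nj}$ linearly on the grid of mesh $1/\lceil k^{1/4}\rceil$. By \eqref{osc} and \eqref{S}, its slopes exceed $1/2$ for large $n$, and $|\bar S_{nj}-S_{nj}|=O(k^{-5/8}\log k)$. The function $b_n$ is $\sqrt k$-Lipschitz in each coordinate. A change of variables therefore gives
\[
\|b_n\circ S_n\|\le2^{d/2}\|b_n\|_{L^2([0,1+\delta_n]^d)}+O(k^{-\kappa}).
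\]
Reflecting the coordinates that exceed $1$ about the value $1$ shows that the last norm is at most $C(\eps_n+\sqrt k\,\delta_n^{3/2})$. This proves the linearization.

Finally, $\E f_x(nU_1/k)=(k/n)(L_n-l)(x)$ for almost every $x$. Also, $(n/k)\E(f_xf_y)(nU_1/k)$ is the polynomial $K(x,y)$ with the values of $l$ replaced by those of $L_n$ and the derivatives left unchanged. So $\|K^{(n)}-K\|\le C\|L_n-l\|_\infty$, which is $O(k^{-\kappa})$ by Lemma \ref{Lconvex}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnormal}]
Write $\lambda=\lambda_n$ and $h_n=\sqrt k(\theta_n-\theta_0)$. By Proposition \ref{Plin},
\begin{equation}\label{Z}
Z_n:=\sqrt k(\hat l_n-l)=Dh_n+B_n+O_P(\eps_n+\rho_n+k^{-\kappa})=O_P(1)\quad\text{in }\HH .
\end{equation}
Conditions (A1) and (A2) give $\min(|\theta-\theta_0|,1)\le C\|l_\theta-l\|$. By definition of $\tilde\theta_n$, we have $\|l_{\tilde\theta_n}-l\|\le2\|\hat l_n-l\|+1/k$. Hence $\tilde\theta_n-\theta_0=O_P(k^{-1/2})$, and Lemma \ref{Lconvex} yields
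\begin{equation}\label{resolvent}
\|(\hat K+\lambda)^{-1}-(K+\lambda)^{-1}\|=O_P(k^{-\kappa}\lambda^{-2}).
\end{equation}
Next, $C^{-1}\le(\hat K+\lambda)^{-1}\le\lambda^{-1}$ and $Q_n(\hat\theta_n)\le Q_n(\theta_0)+k^{-2}$. It follows that $\hat h:=\sqrt k(\hat\theta_n-\theta_0)=O_P(\lambda^{-1/2})$.

Let $q_n(h)=\langle Z_n-Dh,(K+\lambda)^{-1}(Z_n-Dh)\rangle$. Its minimizer is $h^*=G_\lambda^*Z_n=O_P(\lambda^{-1/2})$, and for $\lambda\le1$,
\[
q_n(h)-q_n(h^*)=(h-h^*)^TV_\lambda^{-1}(h-h^*)\ge|h-h^*|^2/\|V_1\| .
\]
Any random $h=O_P(\lambda^{-1/2})$ satisfies $|h|/\sqrt k\le k^{-1/3}$ with probability tending to one. By \eqref{resolvent} and \eqref{tuning},
\[
kQ_n(\theta_0+h/\sqrt k)-q_n(h)=O_P(\rho_n\lambda^{-2}+k^{-\kappa}\lambda^{-3})=o_P(1).
\]
Applying this to $\hat h$ and to $h^*$ gives $q_n(\hat h)\le q_n(h^*)+o_P(1)$, so $\hat h=h^*+o_P(1)$. From \eqref{Z}, \eqref{G} and \eqref{tuning} we conclude that
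\[
\sqrt k(\hat\theta_n-\theta_n)=G_\lambda^*B_n+o_P(1).
\]
The vector $G_\lambda^*B_n$ is a sum of independent centered vectors bounded by $C(k\lambda)^{-1/2}\to0$. Its covariance matrix $G_\lambda^*K^{(n)}G_\lambda$ tends to $V$, by Proposition \ref{Plin} and \eqref{G}. The Lindeberg central limit theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cconf}]
We have $\|\hat D-D\|=O_P(\rho_n)$. By \eqref{resolvent}, $\hat V^{-1}-V_\lambda^{-1}=O_P(\rho_n\lambda^{-1}+k^{-\kappa}\lambda^{-2})=o_P(1)$. Since $V_\lambda$ is bounded, $\hat V-V_\lambda=o_P(1)$. Both claims follow.
\end{proof}

We turn to the lower bound. Given an admissible $\nu$ and $t<1/\nu(I)$, let $Y$ have law $t\nu+(1-t\nu(I))\delta_{2\cdot\one}$, and let $\xi$ be an independent uniform variable on $(0,1)$. Denote by $F[\nu,t]$ the distribution function of the vector with components $-Y_j-\xi1\{Y_j\ge1\}$. Its margins are continuous, and
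\begin{equation}\label{build}
l_t^{F[\nu,t]}(N(x))=\nu(A_x),\qquad x\in[0,1)^d .
\end{equation}

\begin{lm}\label{Lscore}
Let $s\in L^2(\nu_0)$, and let $\nu_\tau$ be admissible with $\hel(\nu_\tau,\mu^s_\tau)=\tau\eta_\tau$, where $\eta_\tau\to0$. Then, uniformly in $t\le1/(2d)$,
\[
\|l_t^{F[\nu_\tau,t]}-l-\tau Js\|=O(\tau\eta_\tau+\tau^{3/2}).
\]
In particular, if $h\in\R^p$ and $s$ are related as in \textup{(H)}, then $Js=Dh$.
\end{lm}

\begin{proof}
By the Cauchy--Schwarz inequality, $\Gamma(x)=\int_{A_x}s\dif\nu_0$ and $a_j(y)=\Gamma(ye_j)$ are H\"older continuous with exponent $1/2$ on $[0,1)^d$ and $[0,1)$. Uniformly on $[0,1)^d$,
\[
\nu_\tau(A_x)=l(x)+\tau\Gamma(x)+O(\tau\eta_\tau+\tau^2).
\]
Apply this to the margins. Every $y\in[0,1-C\tau]^d$ then equals $N(x)$ for some $x$ with $x_j=y_j-\tau a_j(y_j)+O(\tau\eta_\tau+\tau^{3/2})$. By \eqref{build} and \eqref{J}, for almost every such $y$,
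\[
|l_t^{F[\nu_\tau,t]}(y)-l(y)-\tau Js(y)|\le\omega_{C\tau}(y)+O(\tau\eta_\tau+\tau^{3/2}).
\]
The rest of $I$ has measure $O(\tau)$. There the left-hand side is $O(\tau)$, because $Js$ is bounded and the other two functions are Lipschitz. Lemma \ref{Lconvex}(i) gives the first claim. In the situation of (H), $l_t^{F[\nu_\tau,t]}=l_{\theta_\tau}$ on $[0,1-C\tau]^d$, and comparison with (A2) gives the second.
\end{proof}

The next result is the core of the argument. It shows that any element of the kernel of $J$ can be added to a score without altering the tail dependence function.

\begin{pr}\label{Porbit}
Let $\nu_\tau$ represent $l_{\theta_\tau}$ up to level $1$, with $\hel(\nu_\tau,\mu_\tau^{s'})=o(\tau)$. Suppose that $Js=Js'$ and $0<c<1$. Then there are measures $\nu'_\tau$ representing $l_{\theta_\tau}$ up to level $c$ such that $\hel(\nu'_\tau,\mu_\tau^s)=o(\tau)$.
\end{pr}

\begin{proof}
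Fix $\eta\in(0,1)$. By a diagonal argument, it is enough to achieve $\hel(\nu'_\tau,\mu_\tau^s)\le C\eta\tau$ for all small $\tau$, with $C$ depending only on $d$. Choose continuous functions $\tilde s$ and $\tilde s'$ on $I$ within $\eta$ of $s$ and $s'$ in $L^2(\nu_0)$. Increasing $c$ only strengthens the claim. So we may assume that $\tilde s$ and $\tilde s'$ change by at most $\eta$ when each coordinate moves by at most $2(1-c)$. We write $\Phi\nu$ for the image of a measure $\nu$ under a map $\Phi$.

\step{Step 1: Smoothing by dilations.}
Put $w_0=s-s'$, and regard it as the function $w_0(u\wedge\one)1_{A_\one}(u)$ in $L^2(\Lambda)$. By \eqref{J}, the function $w=w_0$ satisfies
\begin{equation}\label{weak}
\int_{A_x}w\dif\Lambda=\sum_j\partial_jl(x)a_j(x_j)\quad\text{for a.e. }x\in I,\qquad a_j(y)=\int_{\{u_j\le y\}}w\dif\Lambda .
\end{equation}
For $z<1$ we have $\int_{A_x}w_0(zu)\Lambda(\mathrm du)=z^{-1}\int_{A_{zx}}w_0\dif\Lambda$ and $\partial_jl(zx)=\partial_jl(x)$. Hence $w_0(z\,\cdot)$ also satisfies \eqref{weak}. Moreover, $w_0(z\,\cdot)\to w_0$ in $L^2(\Lambda)$ as $z\uparrow1$. Indeed, dilation by $z$ has norm $z^{-1/2}$, and continuous functions with compact support in $E$ are dense.

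Let $\chi$ be a smooth probability density with compact support in $(0,1)$, so close to $1$ that $w=\int\chi(z)w_0(z\,\cdot)\dif z$ is within $\eta$ of $w_0$. Then $w$ satisfies \eqref{weak}. If $a_j^0$ are the marginal integrals of $w_0$, those of $w$ are
\[
a_j(y)=\int\chi(z/y)\,a_j^0(z)\,\frac{\mathrm dz}z ,
\]
and these are smooth on $(0,1)$. Finally, restrict $w$ to $A_\one$ and take its conditional expectation given $u\wedge\one$. This changes neither \eqref{weak} nor the $a_j$. We obtain $w\in L^2(\nu_0)$ with $\|w-(s-s')\|\le\eta$.

\step{Step 2: A flow of marginal transformations.}
Put $\delta=\eta^2\tau^2$. For $y\in[\delta,c]$, let $\phi_{\sigma j}(y)$ solve $\partial_\sigma\phi=a_j(\phi)$, starting from $y$ at $\sigma=0$. By the Cauchy--Schwarz inequality, $a_j$ is bounded and $a_j(y)=o(\sqrt y)$ as $y\downarrow0$. For small $\tau$ we thus have $|\partial_\sigma\sqrt\phi|\le\eta/2$ as long as $\phi\le4\delta$. Hence
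\[
\delta/4\le\phi_{\sigma j}(\delta)\le4\delta,\qquad0\le\sigma\le\tau .
\]
Trajectories do not cross, and they move by $O(\tau)$. So for $\sigma\le\tau$ the maps $\phi_{\sigma j}$ are increasing diffeomorphisms from $[\delta,c]$ into $(0,1)$. Extend them linearly to $[0,\delta]$, with $\phi_{\sigma j}(0)=0$, and put $\phi_\sigma(x)=(\phi_{\sigma j}(x_j))_j$. We claim that
\begin{equation}\label{flow}
l(\phi_\sigma(x))-l(x)=\int_0^\sigma\int_{A_{\phi_z(x)}}w\dif\nu_0\dif z,\qquad x\in[\delta,c]^d .
\end{equation}
By Fubini's theorem, for almost every $x$ and then almost every $z$, the function $l$ is differentiable at $\phi_z(x)$ and \eqref{weak} holds at that point. As $l$ is Lipschitz, the chain rule gives \eqref{flow} for almost every $x$. Both sides are continuous in $x$, so the claim follows.

Let $\Pi_\sigma:I\to I$ replace $u_j$ by $\phi_{\sigma j}^{-1}(u_j)$ if $u_j\le\phi_{\sigma j}(c)$, and by $1$ otherwise. Let $\Phi_\sigma$ be $\Pi_\sigma$ followed by the map that sends $A_{\delta\one}$ to the origin and fixes all other points. Then $\Phi_\sigma^{-1}(A_x)=A_{\phi_\sigma(x)}$ for $x\in[\delta,c]^d$, and $\Phi_\sigma$ takes its values in $\{0\}\cup((\delta,c]\cup\{1\})^d$. On the part of this set that lies in $A_{c\one}$, the sets $A_{c\one}\setminus A_x$ with $x\in[\delta,c]^d$ form a generating $\pi$-system. Therefore \eqref{flow} gives the identity of signed measures
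\begin{equation}\label{transport}
\Phi_\sigma\nu_0=\Phi_0\nu_0+\int_0^\sigma\Phi_z(w\nu_0)\dif z\qquad\text{on }A_{c\one}.
\end{equation}
For small $\tau$, the map $\Phi_\sigma$ moves each coordinate by at most $2(1-c)$, except on a set of $\nu_0$-measure at most $4d\delta$. Consequently, for small $\tau$ and all $\sigma\le\tau$,
\begin{equation}\label{close}
\|\tilde s\circ\Phi_\sigma-s\|+\|\tilde s'\circ\Phi_\sigma-s'\|\le C\eta .
\end{equation}

\step{Step 3: The Hellinger length of an interpolating path.}
Put $p_\sigma=\exp\{(\tau-\sigma)\tilde s+\sigma\tilde s'\}$ and $m_\sigma=p_\sigma\cdot\Phi_\sigma\nu_0$. Let $B\subset A_{c\one}$ be a Borel set. By \eqref{transport} and Fubini's theorem, $\sigma\mapsto m_\sigma(B)$ is absolutely continuous, with derivative
\[
\dot m_\sigma(B)=\int_{\Phi_\sigma^{-1}(B)}(p_\sigma\circ\Phi_\sigma)R_\sigma\dif\nu_0,\qquad R_\sigma=w-(\tilde s-\tilde s')\circ\Phi_\sigma .
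\]
Here $\|R_\sigma\|\le C\eta$ by \eqref{close}, and $p_\sigma\le2$ for small $\tau$. The Cauchy--Schwarz inequality gives $\dot m_\sigma(B)^2\le2m_\sigma(B)\int_{\Phi_\sigma^{-1}(B)}R_\sigma^2\dif\nu_0$. Let $B$ run through a finite partition of $A_{c\one}$, and let $z>0$. By Minkowski's inequality,
\[
\Bigl\{\sum_B\bigl(\sqrt{m_\tau(B)+z}-\sqrt{m_0(B)+z}\bigr)^2\Bigr\}^{1/2}
\le\int_0^\tau\Bigl\{\sum_B\frac{\dot m_\sigma(B)^2}{4(m_\sigma(B)+z)}\Bigr\}^{1/2}\dif\sigma\le C\eta\tau .
\]
Let $z\downarrow0$ and take the supremum over partitions. This gives $\hel_c(m_\tau,m_0)\le C\eta\tau$, where $\hel_c$ is the distance $\hel$ between the restrictions to $A_{c\one}$.

Now $m_0=\Phi_0(e^{\tau\tilde s\circ\Phi_0}\nu_0)$ and $m_\tau=\Phi_\tau(e^{\tau\tilde s'\circ\Phi_\tau}\nu_0)$. By \eqref{close}, the measures in parentheses are within distance $C\eta\tau$ of $\mu_\tau^s$ and $\nu_\tau$, respectively. Taking images does not increase $\hel$. Thus
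\begin{equation}\label{hc}
\hel_c(\Phi_\tau\nu_\tau,\Phi_0\mu_\tau^s)\le C\eta\tau .
\end{equation}

\step{Step 4: Construction of $\nu'_\tau$.}
The measure $m=\Pi_\tau\nu_\tau$ is admissible, and $m(A_x)=\nu_\tau(A_{\phi_\tau(x)})$ on $[0,c]^d$. So it represents $l_{\theta_\tau}$ up to level $c$. Outside $A_{\delta\one}$, the measures $m$ and $\Pi_0\mu_\tau^s$ agree with the two measures in \eqref{hc}. Their masses on $A_{\delta\one}$ are at most $\nu_\tau(A_{4\delta\one})$ and $\mu_\tau^s(A_{\delta\one})$. Both are at most $(\sqrt{4d\delta}+o(\tau))^2$, because the integrals of $s^2$ and $s'^2$ over $A_{4\delta\one}$ tend to zero. Hence $\hel_c(m,\Pi_0\mu_\tau^s)\le C\eta\tau$.

Let $m=q\cdot\Pi_0\mu^s_\tau+m^\perp$ be the Lebesgue decomposition on $A_{c\one}$. Set $q=1$ and $m^\perp=0$ elsewhere, and define
\[
\nu'_\tau=(q\circ\Pi_0)\mu_\tau^s+m^\perp .
\]
This measure is admissible. For $x\in[0,c]^d$ we have $\Pi_0^{-1}(A_x)=A_x$, and so $\nu'_\tau(A_x)=m(A_x)$. Therefore $\nu'_\tau$ represents $l_{\theta_\tau}$ up to level $c$. Finally,
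\[
\hel(\nu'_\tau,\mu_\tau^s)\le\Bigl\{\int(\sqrt q-1)^2\dif(\Pi_0\mu^s_\tau)\Bigr\}^{1/2}+m^\perp(I)^{1/2}\le2\hel_c(m,\Pi_0\mu_\tau^s)\le C\eta\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Teff}]
We use the theorems of H\'ajek and Le Cam in the following form [van der Vaart and Wellner (1996), Theorems 3.11.2 and 3.11.5]. Let $P_{n,s}$ be indexed by a finite-dimensional Hilbert space $\mathcal S$. Suppose that under $P_{n,0}$ the variables $\log(\mathrm dP_{n,s}/\mathrm dP_{n,0})+\|s\|^2/2$ converge jointly to centered Gaussian variables with covariances $\langle s,s'\rangle$. Suppose also that $\sqrt k(\theta_{n,s}-\theta_{n,0})\to As$ for a linear map $A$. Then, for every $T_n$,
\[
\sup_{\mathcal S_0\subset\mathcal S\text{ finite}}\ \liminf_{n\to\infty}\ \max_{s\in\mathcal S_0}\E_{n,s}L\bigl(\sqrt k(T_n-\theta_{n,s})\bigr)\ge\int L\dif N(0,AA^*).
\]
Moreover, if $\sqrt k(T_n-\theta_{n,s})$ has the same limit law under all $P_{n,s}$, then this law has $N(0,AA^*)$ as a convolution factor.

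Take $\mathcal S=\ran\Psi$. By \eqref{Psi} and $J1=0$, every $s\in\mathcal S$ satisfies $Js=D\Psi^*s$ and $\int s\dif\nu_0=0$. Let $c=1$ in case (a), and fix $c<1$ in case (b). Put $t=k/(c^2n)$ and $\tau=c/\sqrt k$, so that $nt\tau^2=1$. Let $P_{n,s}$ be the law of $n$ independent copies of the pair $(Y,\xi)$ that defines $F[\mu_\tau^s,t]$.

\step{Local asymptotic normality.}
Set $s(2\cdot\one)=0$. Since $\mu_\tau^s(I)=\nu_0(I)+\tau^2\|s\|^2/4$, the log-likelihood ratio is
\[
2\sum_i\log\Bigl|1+\frac{\tau s(Y_i)}2\Bigr|+\#\{i:Y_i=2\cdot\one\}\,\log\Bigl(1-\frac{\|s\|^2}{4n(1-t\nu_0(I))}\Bigr).
\]
Under $P_{n,0}$ the second term tends to $-\|s\|^2/4$. The variables $\tau s(Y_i)$ are centered, have total variance $\|s\|^2$ and satisfy Lindeberg's condition. So the first term is $\tau\sum_is(Y_i)-\|s\|^2/4+o_P(1)$, and the required convergence holds.

It remains to find, for each $s\in\mathcal S$ and with $h=\Psi^*s$, parameters $\theta_{n,s}=\theta_0+\tau h+o(\tau)$ and distributions $F_{n,s}\in\F_n(\theta_{n,s},\eps_n)$ such that samples of size $n$ from $F_{n,s}$ and from $F[\mu_\tau^s,t]$ are at total variation distance $o(1)$.

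\step{Case (a).}
Let $\theta_{n,s}=\theta_0+\tau h$ and $F=F[\mu_\tau^s,t]$. Lemma \ref{Lscore} gives
\[
\sqrt k\,\|l_{k/n}^F-l_{\theta_{n,s}}\|=O(k^{-1/4}+\rho_n)=o(\eps_n).
\]
Put $F_{n,s}=(1-n^{-2})F+n^{-2}F^*$, where $F^*(x)=\exp\{-l_{\theta_{n,s}}(1/x_1,\ldots,1/x_d)\}$ on $(0,\infty)^d$. As $F$ is concentrated on $(-\infty,0]^d$, the stable tail dependence function of $F_{n,s}$ is $l_{\theta_{n,s}}$. The mixing changes the copula by $O(n^{-2})$, and hence $l^F_{k/n}$ by $O(1/(nk))$. It changes the law of the sample by at most $1/n$ in total variation. So $F_{n,s}$ has the required properties.

\step{Case (b).}
Let $\theta_\tau$, $\nu_\tau$ and the score $s'$ be provided by (H) for this $h$. By Lemma \ref{Lscore}, $Js'=Dh=Js$. Take $\nu'_\tau$ from Proposition \ref{Porbit}, and put $\theta_{n,s}=\theta_\tau$ and $F_{n,s}=F[\nu'_\tau,t]$. For small $\tau$, the image of $[0,c)^d$ under $N$ contains $[0,c^2]^d$. By \eqref{build}, $l_t^{F_{n,s}}=l_{\theta_\tau}$ on $[0,c^2]^d$. Since $c^2t=k/n$, this says that $F_{n,s}\in\F_n(\theta_\tau,0)$. The laws of $Y$ built from $\nu'_\tau$ and from $\mu_\tau^s$ are at squared distance $\hel^2=o(t\tau^2)=o(1/n)$. So their $n$-fold products are at total variation distance $o(1)$.

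\step{Conclusion.}
The quoted theorems apply with $A=c\Psi^*$, for which $AA^*=c^2V$. This settles case (a). In case (b), let $c\uparrow1$. Then $\E L(cZ)\to\E L(Z)$, which gives \eqref{minimax}. If $\hat\mu$ is the characteristic function of the limit law of a regular estimator, then $\hat\mu(v)\exp(c^2v^TVv/2)$ is a characteristic function for every $c<1$. By L\'evy's continuity theorem, it is one for $c=1$ as well. The statements about $\hat\theta_n$ follow from Theorem \ref{Tnormal}, applied to local sequences along which the supremum in \eqref{minimax} is nearly attained.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Llog}]
Condition (A1) follows from $l_\theta(\one)=d^\theta$ and Lemma \ref{Lconvex}(iii). Near $\theta_0$, the first two $\theta$-derivatives of $l_\theta(x)$ are bounded and continuous on $I$, and $\dot l(\one)\ne0$. This gives (A2) with $\rho(\delta)=O(\delta)$.

The exponent measure has density $(-1)^{d-1}\partial_1\cdots\partial_dl_\theta$. By symmetry it suffices to consider the part of $A_\one$ where $u_1$ is the smallest coordinate. Write $u_j=u_1e^{y_j}$ for $j\ge2$. In the coordinates $(u_1,y)\in(0,1]\times[0,\infty)^{d-1}$, the density is
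\[
p_\theta(y)=\prod_{m=1}^{d-1}\Bigl(\frac m\theta-1\Bigr)\;e^{\sum_jy_j/\theta}\Bigl(1+\sum_je^{y_j/\theta}\Bigr)^{\theta-d}.
\]
With $\bar y=\max_jy_j$, we have $|\partial_\theta\sqrt{p_\theta}|\le C(1+\bar y)e^{-(1/\theta-1)\bar y/2}$ near $\theta_0$. Dominated convergence gives differentiability in quadratic mean, so the property in (H) holds for every $h\in\R$. By Lemma \ref{Lscore}, $\ran D\subset\ran J$, and Theorem \ref{Tbound}(i) gives $V>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LMO}]
Write $\theta=\theta_0$. The measure $\Lambda$ has intensity $\theta\dif z$ on the line $(z,z)$, and intensity $(1-\theta)\dif z$ on each of the lines $(z,\infty)$ and $(\infty,z)$. Let $\Gamma_1(z)=\int g(x)1\{z\le x_1<x_2\}\dif x$, define $\Gamma_2$ symmetrically, and put $\Gamma=\Gamma_1+\Gamma_2$. On the three lines, $\psi_g$ equals $-(1-\theta)\Gamma$, $\theta\Gamma_1$ and $\theta\Gamma_2$. Hence
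\[
\sigma^2(g)=\theta(1-\theta)\int_0^1\{(1-\theta)\Gamma^2+\theta(\Gamma_1^2+\Gamma_2^2)\}\ge\theta(1-\theta)(1-\theta/2)\int_0^1\Gamma^2,
\]
with equality for symmetric $g$. Also $\int g\dot l=-\int_0^1\Gamma$. The ratio $\int\Gamma^2/(\int\Gamma)^2$ is at least $1$, and it tends to $1$ when a symmetric $g\ge0$ concentrates at $(1,1)$. Theorem \ref{Tbound}(ii) now gives $V$. For $g=1$ we have $\Gamma=(1-z)^2$, and the ratio is $9/5$. For $g=\dot l$ the function $\Gamma$ is proportional to $1-3z^2+2z^3$, and the ratio is $52/35$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pfactor}]
The exponent measure lives on the $r$ distinct rays $z\mapsto(z/b_{ij})_j$, with Lebesgue measure in $z$. It determines $b$ up to the order of the rows, so (A1) follows by compactness. For almost every $x$, the maximum $\max_jb_{ij}x_j$ is attained at a unique index $j(i)$. Put $Dh(x)=\sum_ih_{ij(i)}x_{j(i)}$. The remainder $l_{b+h}-l_b-Dh$ is $O(|h|)$ and vanishes outside a set of measure $O(|h|)$. So $\rho(\delta)=O(\delta^{1/2})$.

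Suppose that $Dh=Js$, and put $\eta_{ij}=h_{ij}/b_{ij}$. By \eqref{J}, almost everywhere,
\begin{equation}\label{cells}
\sum_ib_{ij(i)}\{\eta_{ij(i)}x_{j(i)}+a_{j(i)}(x_{j(i)})\}=\int_{A_x}s\dif\nu_0 .
\end{equation}
The right-hand side is continuous on $[0,1)^d$. Fix $i$, an index $j\ge2$ and a small $z>0$. Consider a point with $b_{ij}x_j=b_{i1}x_1=z$ whose other coordinates are positive and sufficiently small. Since no minor vanishes, $j(i')$ is constant near this point for every $i'\ne i$, whereas $j(i)$ switches between $1$ and $j$. The limits of \eqref{cells} from the two sides must agree. With $c_{ij}=\log b_{ij}$ and $\zeta_j(y)=e^ya_j(e^{-y})$, this means that
\begin{equation}\label{wall}
\eta_{ij}+\zeta_j(y+c_{ij})=\eta_{i1}+\zeta_1(y+c_{i1})\qquad\text{for all large }y .
\end{equation}

If $Dh=0$, we may take $s=0$. Then $\eta_{ij}=\eta_{i1}$, so $\sum_i\eta_{i1}\max_jb_{ij}x_j=0$. At the point just considered only the $i$th maximum has a kink, and hence $\eta_{i1}=0$. Thus $D$ is injective and (A2) holds.

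For general $s$, eliminate $\zeta_j$ from the equations \eqref{wall} for rows $i$ and $1$. With $\bar\eta_{ij}=\eta_{ij}-\eta_{i1}-\eta_{1j}+\eta_{11}$, we get
\[
\zeta_1(y+\bar c_{ij})-\zeta_1(y)=-\bar\eta_{ij}\qquad\text{for }i,j\ge2\text{ and all large }y .
\]
As $\zeta_1$ is continuous and $\bar c_{ij}\ne0$, it follows that $\zeta_1(y)/y\to-\bar\eta_{ij}/\bar c_{ij}$ as $y\to\infty$. The ratios $\bar\eta_{ij}/\bar c_{ij}$ therefore have a common value $\gamma$, which is equivalent to \eqref{range}.

Conversely, let $h\in\R^p$ have the form \eqref{range}. On $\{(i,z):0<z\le\max_jb_{ij}\}$, consider the densities $(1+\tau\gamma)e^{\tau\alpha_i}z^{\tau\gamma}$. They are differentiable in quadratic mean at $\tau=0$. Let $\nu_\tau$ be the image measure under $(i,z)\mapsto((z/b_{ij})\wedge1)_j$. Then
\[
\nu_\tau(A_x)=\sum_ie^{\tau\alpha_i}\max_j(b_{ij}x_j)^{1+\tau\gamma},\qquad x\in[0,1)^d .
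\]
So $\nu_\tau$ represents $l_{b(\tau)}$ up to level $1$, where
\[
b_{ij}(\tau)=\frac{e^{\tau\alpha_i}b_{ij}^{1+\tau\gamma}}{\sum_{i'}e^{\tau\alpha_{i'}}b_{i'j}^{1+\tau\gamma}}=b_{ij}+\tau h_{ij}+o(\tau).
\]
The last equality holds because the constraint $\sum_ih_{ij}=0$ determines $\beta_j$. By Lemma \ref{Lscore}, $Dh\in\ran J$. Theorem \ref{Tbound}(i) now identifies the range of $V$, and the paths just constructed verify (H).

Since $\bar c_{22}\neq0$, the matrices $(\alpha_i+\beta_j+\gamma c_{ij})$ form a space of dimension $r+d$. On this space the $d$ constraints $\sum_ih_{ij}=0$ are independent, as one sees by varying the $\beta_j$. Hence $V$ has rank $r$.
\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item B\"ucher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: Uniform linearizations and inference. arXiv:2604.00585.
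\item B\"ucher, A., Segers, J. and Volgushev, S. (2014). When uniform weak convergence fails: Empirical processes for dependence functions and residuals via epi- and hypographs. \emph{Ann. Statist.} \textbf{42} 1598--1634.
\item Carrasco, M. and Florens, J.-P. (2000). Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} \textbf{16} 797--834.
\item Carrasco, M. and Florens, J.-P. (2014). On the asymptotic efficiency of GMM. \emph{Econometric Theory} \textbf{30} 372--406.
\item Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} \textbf{34} 305--334.
\item Chen, X., Fan, Y. and Tsyrennikov, V. (2006). Efficient estimation of semiparametric multivariate copula models. \emph{J. Amer. Statist. Assoc.} \textbf{101} 1228--1240.
\item Drees, H. and Huang, X. (1998). Best attainable rates of convergence for estimators of the stable tail dependence function. \emph{J. Multivariate Anal.} \textbf{64} 25--47.
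\item Einmahl, J. H. J., Kiriliouk, A., Krajina, A. and Segers, J. (2016). An M-estimator of spatial tail dependence. \emph{J. R. Stat. Soc. Ser. B} \textbf{78} 275--298.
\item Einmahl, J. H. J., Kiriliouk, A. and Segers, J. (2018). A continuous updating weighted least squares estimator of tail dependence in high dimensions. \emph{Extremes} \textbf{21} 205--233.
\item Einmahl, J. H. J., Krajina, A. and Segers, J. (2012). An M-estimator for tail dependence in arbitrary dimensions. \emph{Ann. Statist.} \textbf{40} 1764--1793.
\item Falk, M. (1998). Local asymptotic normality of truncated empirical processes. \emph{Ann. Statist.} \textbf{26} 692--718.
\item Klaassen, C. A. J. and Wellner, J. A. (1997). Efficient estimation in the bivariate normal copula model: Normal margins are least favourable. \emph{Bernoulli} \textbf{3} 55--77.
\item Le Cam, L. and Yang, G. L. (1988). On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} \textbf{16} 483--520.
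\item Segers, J., van den Akker, R. and Werker, B. J. M. (2014). Semiparametric Gaussian copula models: Geometry and efficient rank-based estimation. \emph{Ann. Statist.} \textbf{42} 1911--1940.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.
\end{list}

\end{document}
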